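\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mP}{\mathbf{P}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cart}{\mathbin{\square}}

\title{List chromatic number of Cartesian products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study list colorings of the Cartesian product $G\cart H$ of two graphs. The chromatic number of such a product equals the larger of the chromatic numbers of its factors. In 2006 Borowiecki, Jendrol', Kr\'al' and Mi\v{s}kuf conjectured that a weak form of this fact survives for lists, namely that $\chi_L(G\cart H)\le C(\chi_L(G)+\chi_L(H))$ for an absolute constant $C$. We disprove this conjecture. For every large $k$ we construct graphs $G$ and $H$ of arbitrarily large girth such that $\chi_L(G),\chi_L(H)\le k$ and $\chi_L(G\cart H)=\Omega\left(k\ln k/(\ln\ln k)^2\right)$.
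\end{abstract}

\section{Introduction}

This paper is about list colorings of Cartesian products. The product $G\cart H$ has vertex set $V(G)\times V(H)$. Two vertices $(x,y)$ and $(x',y')$ are adjacent if $y=y'$ and $xx'\in E(G)$, or if $x=x'$ and $yy'\in E(H)$. We call the sets $V(G)\times\{y\}$ \emph{rows} and the sets $\{x\}\times V(H)$ \emph{columns}. A coloring of the product is proper exactly when it is proper on every row and every column. For ordinary colorings, a classical theorem of Sabidussi~\cite{Sab} shows that meeting both requirements at once costs nothing.

\begin{theorem}
For all graphs $G$ and $H$ we have $\chi(G\cart H)=\max\{\chi(G),\chi(H)\}$.
\end{theorem}

We are interested in the list version of this statement. Following Vizing~\cite{Viz} and Erd\H{o}s, Rubin and Taylor~\cite{ERT}, let $\chi_L(G)$ be the smallest $k$ with the following property: whenever each vertex $x$ is given a set $L(x)$ of $k$ colors, $G$ has a proper coloring in which each $x$ receives a color from $L(x)$.

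Already the equality $\chi_L(K_n\cart K_n)=n$ is the Dinitz problem, solved by Galvin~\cite{Gal}. General products were first considered by Borowiecki, Jendrol', Kr\'al' and Mi\v{s}kuf~\cite{BJKM}. Let $\col(G)$ denote the degeneracy of $G$ plus one. They obtained the following theorem.

\begin{theorem}\label{Known}
For all graphs $G$ and $H$ we have
$$
\chi_L(G\cart H)\le\min\{\chi_L(G)+\col(H),\ \col(G)+\chi_L(H)\}-1.
$$
Moreover, $\chi_L(G\cart K_{a,b})=\chi_L(G)+a$ if $b$ is large enough in terms of $G$ and $a$.
\end{theorem}

So two factors with list chromatic number $k$ can have a product with list chromatic number $2k-1$. In the other direction, $\col(G)$ is at most exponential in $\chi_L(G)$ (see \cite{Alon00,ST}), and Theorem~\ref{Known} gives an exponential upper bound. The authors of~\cite{BJKM} proposed that the truth is linear.

\begin{conjecture}\label{Conj}
There is a constant $C$ such that $\chi_L(G\cart H)\le C(\chi_L(G)+\chi_L(H))$ for all graphs $G$ and $H$.
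\end{conjecture}

By Theorem~\ref{Known}, the conjecture holds when one of the factors has degeneracy comparable to its list chromatic number. Its analogue for the maximum degree is also true: a theorem of Kelly, K\"uhn and Osthus~\cite{KKO}, applied to the rows and columns, gives $\chi_L(G\cart H)\le(1+o(1))\Delta$ when both factors have maximum degree at most $\Delta$. Kaul and Mudrock~\cite{KM} studied when Theorem~\ref{Known} is sharp. We are not aware of any earlier examples with superlinear growth.

Our main result shows that Conjecture~\ref{Conj} is false.

\begin{theorem}\label{Main}
For every sufficiently large $k$ and every $g$ there exist graphs $G$ and $H$ of girth greater than $g$ such that $\chi_L(G)\le k$, $\chi_L(H)\le k$ and
$$
\chi_L(G\cart H)\ge 10^{-5}\,\frac{k\ln k}{(\ln\ln k)^2}.
$$
\end{theorem}

Taking the disjoint union of $G$ and $H$, we get the same conclusion for a single graph.

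\begin{corollary}
The ratio $\chi_L(F\cart F)/\chi_L(F)$ is unbounded, even among graphs $F$ of girth greater than any given number.
\end{corollary}

We do not determine the largest possible value of $\chi_L(G\cart H)$ in terms of $k$. This question remains open.

Our starting point is the work of Koshelev~\cite{Kos} on generalized Johnson graphs. His lower bounds use random lists and a union bound over all ways of assigning a container to each color, a scheme that goes back to Saxton and Thomason~\cite{ST}. His upper bounds give each color a random independent set, in the spirit of Alon~\cite{Alon92}. Both methods produce the fractional chromatic number times a logarithm. Here $\chi_f(G)$ is the least $t$ for which some random independent set of $G$ contains each vertex with probability at least $1/t$.

A single application of these methods does not refute Conjecture~\ref{Conj}, because passing to a product increases the larger of the two fractional chromatic numbers by a factor of at most two. We therefore superimpose many graphs of very different degrees. Each of them imposes its own fractional condition, and one color has to serve all of them in a nested way. This is possible in each factor, but not in the product.

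Let us fix the parameters. From now on $k$ is sufficiently large, $m$ is the largest integer such that $200m^{m+6}\le k$, and
$$
D_i=\frac{k}{200m^i},\qquad i\in[m]=\{1,\dots,m\}.
$$
Then $m=(1+o(1))\ln k/\ln\ln k$ and $D_1>\dots>D_m\ge m^6$. A \emph{base} is a graph $B$ with at most $2^{3m^4}$ vertices. Every base satisfies
\begin{equation}\label{small}
e^3m^2|V(B)|^m\le e^{D_m}.
\end{equation}

\begin{definition}\label{Layered}
Let $B$ be a base, and let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_m$ be a union of graphs on the vertex set $V(B)^m\times[n]$. For $u=(u_1,\dots,u_m)\in V(B)^m$ we call $C_u=\{u\}\times[n]$ a \emph{cell}. Put $\Gamma_{\ge i}=\Gamma_i\cup\dots\cup\Gamma_m$. We say that $\Gamma$ is \emph{$n$-layered over $B$} if the following holds for each $i\in[m]$.
\begin{enumerate}
\item[(a)] Every edge of $\Gamma_i$ joins cells $C_u$ and $C_v$ with $u_iv_i\in E(B)$.
\item[(b)] If $u_iv_i\in E(B)$, then any sets $X\subset C_u$ and $X'\subset C_v$ of size at least $e^{-D_i}n$ are joined by an edge of $\Gamma_i$.
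\item[(c)] For $1\le s\le e^{-6D_i}n$, any $s$ vertices span fewer than $2s$ edges of $\Gamma_{\ge i}$.
\end{enumerate}
\end{definition}

We use two bases. The first one is $K_m$. The second one is a graph $Q$ of Kneser type. Put $N=3m^4$. The vertices of $Q$ are the sets $A\subset[N]$ with $|A|\ge N/(m+1)$, and two of them are adjacent if they are disjoint. The vertices containing a uniformly random element of $[N]$ form an independent set, so $\chi_f(Q)\le m+1$.

\begin{theorem}\label{Low}
Let $n$ be sufficiently large in terms of $k$. If $G$ is $n$-layered over $Q$ and $H$ is $n$-layered over $K_m$, then
$$
\chi_L(G\cart H)\ge\frac{km}{20000\ln m}.
$$
\end{theorem}

\begin{theorem}\label{Up}
Let $B$ be a base with $\chi_f(B)\le m+1$. If $\Gamma$ is $n$-layered over $B$, then $\chi_L(\Gamma)\le k$.
\end{theorem}

Layered graphs of large girth exist for all large $n$ (see Lemma~\ref{Exist}), and $m/\ln m=(1+o(1))\ln k/(\ln\ln k)^2$. Hence Theorems~\ref{Low} and~\ref{Up} imply Theorem~\ref{Main}.

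Two further ideas come from earlier work. Coloring the unlucky vertices by using the sparseness of small sets in a random graph is due to Alon and Krivelevich~\cite{AK}. Ranking the colors by how densely they may be used is the idea behind the preference orders of M\'eroueh and Thomason~\cite{MT}.

Section 2 collects the auxiliary statements, and Section 3 contains their proofs. Section 4 is devoted to the lower bound for the product. In Section 5 we bound the list chromatic number of the factors.

\section{Auxiliary results}

We rely on two standard facts. The first is Chernoff's bound: if $\xi$ is a sum of independent indicators, then $\mP(\xi\le\mE\xi/2)\le e^{-\mE\xi/8}$. The second is Harris's inequality~\cite{Har}.

\begin{theorem}\label{Harris}
Let $E_1,\dots,E_t$ be increasing events determined by finitely many independent random bits. Then the probability that none of them occurs is at least $\prod_{j=1}^t(1-\mP(E_j))$.
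\end{theorem}

Our first lemma supplies the graphs.

\begin{lemma}\label{Exist}
For every base $B$, every $g$ and all sufficiently large $n$ there is a graph of girth greater than $g$ that is $n$-layered over $B$.
\end{lemma}

Next we need containers for independent sets in layered graphs. Unlike the usual containers of \cite{BMS,ST}, ours have several levels, and each level is allowed to miss a few vertices.

\begin{definition}
A \emph{container over $B$} is a sequence $\cI=(I_1,\dots,I_m)$ of independent sets of $B$, possibly empty. Its \emph{$i$-th level} is
$$
\cI[i]=\{u\in V(B)^m:\ u_1\in I_1,\dots,u_i\in I_i\}.
$$
\end{definition}

There are at most $2^{m|V(B)|}$ containers over $B$. This bound does not depend on $n$.

\begin{lemma}\label{Cont}
Let $X$ be an independent set of a graph that is $n$-layered over $B$. Then there is a container $\cI$ over $B$ such that $|X\cap C_u|<e^{-D_i}n$ for all $i\in[m]$ and all $u\notin\cI[i]$.
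\end{lemma}

Let $\mu$ be the distribution of the random subset of $[N]$ that contains each element independently with probability $1/m$. For $u=(A_1,\dots,A_m)$ we write $\mu(u)=\prod_j\mu(A_j)$. For a family $I$ of subsets of $[N]$, let $I^{\uparrow}$ consist of all subsets of $[N]$ that contain a member of $I$. The second assertion below is a well-known biased form of the Erd\H{o}s--Ko--Rado theorem.

\begin{lemma}\label{Measure}
We have $\sum_{u\in V(Q)^m}\mu(u)\ge1/2$. For every independent set $I$ of $Q$ we have $\mu(I^{\uparrow})\le1/m$.
\end{lemma}

The last lemma is the source of the gap. We identify $V(K_m)^m$ with $[m]^m$.

\begin{lemma}\label{Branch}
Suppose that every $h\in[m]^m$ is given a container $\cI^h$ over $Q$, and every $u\in V(Q)^m$ is given a container $\cJ^u$ over $K_m$. Then
$$
\sum_{i=1}^m m^{i-m}\sum_{u\in V(Q)^m}\ \sum_{h\in[m]^m}\mu(u)\,\mathbf 1\{u\in\cI^h[i],\ h\in\cJ^u[i]\}\le2\ln m+2.
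$$
\end{lemma}

The term corresponding to any single $i$ can be of constant order. The lemma says that this cannot happen for many $i$ at once. Its proof is a variant of Kolmogorov's estimate, by which a critical branching process survives $t$ generations with probability $O(1/t)$ (see~\cite{AN}). The problem for a single level resembles Levine's hat puzzle~\cite{Hats}.

\section{Proof of auxiliary results}

\subsection{Proof of Lemma \ref{Exist}}

\begin{proof}
Put $M=|V(B)|^m$. For each $i$, consider the pairs of vertices lying in cells $C_u$ and $C_v$ with $u_iv_i\in E(B)$. Include each such pair in $\Gamma_i$ with probability $4e^{2D_i}/n$, making all choices independently. Then (a) holds. We estimate the remaining probabilities as $n\to\infty$.

In (b) there are at most $mM^24^n$ choices of $i,u,v,X,X'$. Each of them fails with probability at most $e^{-4n}$. So (b) holds with probability $1-o(1)$.

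Pairs of vertices belong to $\Gamma_{\ge i}$ independently, each with probability at most $4me^{2D_i}/n$. By \eqref{small}, the probability that some $s$ vertices span at least $2s$ edges of $\Gamma_{\ge i}$ is at most
$$
\binom{Mn}{s}\binom{\binom s2}{2s}\left(\frac{4me^{2D_i}}{n}\right)^{2s}
\le\left(\frac{e^3m^2Me^{4D_i}s}{n}\right)^s\le\left(\frac{e^{5D_i}s}{n}\right)^s.
$$
The last expression is at most $e^{-s}$ for $s\le e^{-6D_i}n$, and it tends to zero for each fixed $s$. Its sum over this range is therefore $o(1)$, and (c) holds with probability $1-o(1)$.

Finally, put $\lambda=4me^{2D_1}$. There are at most $(Mn)^j$ possible cycles of length $j$, and each appears in $\Gamma$ with probability at most $(\lambda/n)^j\le1/2$. By Theorem~\ref{Harris} and the inequality $1-x\ge e^{-2x}$ for $0\le x\le1/2$, the girth exceeds $g$ with probability at least
$$
\exp\Big(-2\sum_{j=3}^g(\lambda M)^j\Big).
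$$
This is a positive number independent of $n$. Hence for large $n$ all the required properties hold together with positive probability.
\end{proof}

\subsection{Proof of Lemma \ref{Cont}}

\begin{proof}
For $j\in[m]$ put
$$
I_j=\{u_j:\ u\in V(B)^m,\ |X\cap C_u|\ge e^{-D_j}n\}.
$$
If two elements of $I_j$ were adjacent in $B$, then (b) would give an edge inside $X$. So $\cI=(I_1,\dots,I_m)$ is a container.

Suppose that $|X\cap C_u|\ge e^{-D_i}n$. For each $j\le i$ we have $D_j\ge D_i$, so $|X\cap C_u|\ge e^{-D_j}n$ and $u_j\in I_j$. Thus $u\in\cI[i]$.
\end{proof}

\subsection{Proof of Lemma \ref{Measure}}

\begin{proof}
Let $A$ have distribution $\mu$. Then $|A|$ has mean $N/m$ and variance at most $N/m$. By Chebyshev's inequality,
$$
\mP\left(|A|<\frac N{m+1}\right)\le\frac Nm\left(\frac{m(m+1)}N\right)^2=\frac{m(m+1)^2}{3m^4}\le\frac1{2m}.
$$
A union bound over the $m$ coordinates gives the first assertion.

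The vertices of $Q$ are nonempty sets, so any two members of $I^{\uparrow}$, equal or not, intersect. Split $[N]$ into $m$ parts by placing each element into a uniformly random part, independently. Each part has distribution $\mu$, and at most one part belongs to $I^{\uparrow}$. Taking expectations gives $m\mu(I^{\uparrow})\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{Branch}}

\begin{proof}
We regard the words of length at most $m$ over the alphabet $[m]$ as the nodes of a rooted tree. For $h\in[m]^m$, let $h|i$ be its prefix of length $i$.

Let $A_1,\dots,A_m$ be independent random sets with distribution $\mu$, and let $\cF_i$ be the $\sigma$-algebra generated by $A_1,\dots,A_i$. Write $\cI^h=(I^h_1,\dots,I^h_m)$. For $0\le i\le m$ and $w\in[m]^i$ define
$$
X_i^h=\prod_{j=1}^i\mathbf 1\{A_j\in(I_j^h)^{\uparrow}\},\qquad
Y_w=m^{i-m}\sum_{h:\ h|i=w}X_i^h,\qquad
Z_w=\max_{h:\ h|i=w}\ \sum_{j=i}^mY_{h|j}.
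$$
All of these are increasing functions of $A_1,\dots,A_m$. The variable $Y_w$ is $\cF_i$-measurable and lies in $[0,1]$, and $Y_\varnothing=1$. If $i<m$, then $Z_w=Y_w+\max_{w'}Z_{w'}$, where $w'$ runs over the $m$ children of $w$. By Lemma~\ref{Measure} we have $\mE(X_{i+1}^h\mid\cF_i)\le X_i^h/m$, and therefore
\begin{equation}\label{critical}
\mE(Y_{w'}\mid\cF_i)\le\frac1m\quad\text{for each child }w',\qquad\quad
\sum_{w'}\mE(Y_{w'}\mid\cF_i)\le Y_w.
\end{equation}

We first reduce the lemma to a bound on $R=Z_\varnothing-1$. Independent sets of $K_m$ have at most one element. So for each $u$ there is a word $\psi(u)\in[m]^m$ such that, for all $i$, every $h\in\cJ^u[i]$ satisfies $h|i=\psi(u)|i$. Also, when $(A_1,\dots,A_m)=u$, the condition $u\in\cI^h[i]$ implies $X_i^h=1$. At this outcome we get
$$
\sum_{i=1}^mm^{i-m}\sum_h\mathbf 1\{u\in\cI^h[i],\ h\in\cJ^u[i]\}\le\sum_{i=1}^mY_{\psi(u)|i}\le R.
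$$
Since $R\ge0$ at all outcomes, it suffices to show that $\mE R\le2\ln m+2$.

Put $s_i=2(m-i)/m$. We claim that for all $w\in[m]^i$ and all $t>0$,
\begin{equation}\label{tail}
\mP(Z_w>t+s_i\mid\cF_i)\le\frac{2Y_w}t.
\end{equation}
We use downward induction on $i$. For $i=m$ we have $Z_w=Y_w$ and $s_m=0$, so the claim is clear.

Let $i<m$. Fix $A_1,\dots,A_i$ and put $y=Y_w$. We may assume that $t>2y$, since otherwise \eqref{tail} is trivial. Put $t'=t-y+2/m$. The event $Z_w>t+s_i$ occurs if and only if some child $w'$ satisfies $Z_{w'}>t'+s_{i+1}$. Let
$$
q_{w'}=\mP(Z_{w'}>t'+s_{i+1}\mid\cF_i).
$$
The induction hypothesis gives $q_{w'}\le2\,\mE(Y_{w'}\mid\cF_i)/t'$. By \eqref{critical},
$$
q_{w'}\le\frac2{mt'}<1,\qquad\sum_{w'}q_{w'}\le\frac{2y}{t'}.
$$
Consequently,
$$
\sum_{w'}\frac{q_{w'}}{1-q_{w'}}\le\frac{2y}{t'-2/m}=\frac{2y}{t-y}=:x.
$$
The events $Z_{w'}>t'+s_{i+1}$ are increasing in $A_{i+1},\dots,A_m$. By Theorem~\ref{Harris} and the inequality $1-q\ge e^{-q/(1-q)}$, the probability that none of them occurs is at least $e^{-x}$. Hence
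$$
\mP(Z_w>t+s_i\mid\cF_i)\le1-e^{-x}\le\frac{2x}{2+x}=\frac{2y}t,
$$
where the second inequality is a rearrangement of $\tanh(x/2)\le x/2$. This proves \eqref{tail}.

At the root, \eqref{tail} reads $\mP(R>t+1)\le2/t$. Since $R\le m$, we obtain
$$
\mE R\le3+\int_2^m\frac{2\,dt}t\le2\ln m+2. \qedhere
$$
\end{proof}

\section{Lower bound}

\subsection{Proof of Theorem \ref{Low}}

\begin{proof}
The plan is as follows. A proper coloring of the product gives each color a container in every row and in every column. There are only $e^{O(n)}$ such systems of containers, while the product has order $n^2$ vertices. So random lists can be tested against all systems at once. They force many vertices to have many colors that are allowed by both the row and the column, and they do so on every level. This will contradict Lemma~\ref{Branch}.

We now turn to the details. Put
$$
\ell=\left\lfloor\frac{km}{20000\ln m}\right\rfloor.
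$$
We will find lists of size $\ell$ that admit no proper coloring. Recall that $k$ is large, $D_m\ge m^6$ and $\ell\le km=200m^{m+1}D_m$. Hence for all $i\in[m]$,
\begin{equation}\label{ell}
D_i\le2\ell,\qquad 16\ell<e^{D_i/2}.
\end{equation}
Denote the cells of $G$ by $C_u$, where $u\in V(Q)^m$, and the cells of $H$ by $C'_h$, where $h\in[m]^m$. We call the sets $C_u\times C'_h$ \emph{blocks}. Each block has $n^2$ vertices.

The set of colors is $[2\ell]$. A \emph{profile} $\varphi$ consists of a container $\cI^{y,c}$ over $Q$ for each $y\in V(H)$ and each color $c$, together with a container $\cJ^{x,c}$ over $K_m$ for each $x\in V(G)$ and each color $c$. There are at most $e^{\Lambda n}$ profiles, where $\Lambda$ depends only on $k$.

Fix a profile and a vertex $(x,y)\in C_u\times C'_h$. We call a color $c$ \emph{$i$-admissible} at $(x,y)$ if
$$
u\in\cI^{y,c}[i]\quad\text{and}\quad h\in\cJ^{x,c}[i].
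$$
The vertex is \emph{$i$-thin} if at most $D_i/4$ colors are $i$-admissible at it. It is \emph{$i$-stuck} if its list contains no $i$-admissible color.

\medskip
\emph{Choosing the lists.} Give each vertex of $G\cart H$ a uniformly random $\ell$-element subset of $[2\ell]$, independently. If an $i$-thin vertex has $a$ colors that are $i$-admissible, then $a\le D_i/4\le\ell/2$ by \eqref{ell}. So this vertex is $i$-stuck with probability
$$
\prod_{j=0}^{a-1}\frac{\ell-j}{2\ell-j}\ge4^{-a}\ge e^{-D_i/2}.
$$
Consider a profile, an index $i$ and a block in which at least half of the vertices are $i$-thin. The number of $i$-stuck vertices in this block is a sum of independent indicators with mean at least $\frac12e^{-D_i/2}n^2$. By Chernoff's bound, it is smaller than $\frac14e^{-D_i/2}n^2$ with probability at most $\exp(-e^{-D_1/2}n^2/16)$.

The number of choices of a profile, an index and a block is $e^{O(n)}$. Thus for large $n$ we can fix lists with the following property.
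\begin{itemize}
\item[$(*)$] For every profile and every $i$, if at least half of the vertices of a block are $i$-thin, then at least $\frac14e^{-D_i/2}n^2$ vertices of this block are $i$-stuck.
\end{itemize}

\emph{The profile of a coloring.} Suppose that $G\cart H$ has a proper coloring from these lists. The vertices of color $c$ in the row $V(G)\times\{y\}$ form an independent set of $G$. Let $\cI^{y,c}$ be the container that Lemma~\ref{Cont} gives for this set. Define $\cJ^{x,c}$ in the same way from the column $\{x\}\times V(H)$. This is a profile, and we work with it from now on.

Fix $i$ and a block $C_u\times C'_h$. For each $y\in C'_h$ and each color $c$ with $u\notin\cI^{y,c}[i]$, fewer than $e^{-D_i}n$ vertices of $C_u\times\{y\}$ have color $c$. The analogous statement holds for columns. Therefore at most $4\ell e^{-D_i}n^2$ vertices of the block receive a color that is not $i$-admissible, and all $i$-stuck vertices are among them.

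By \eqref{ell} we have $4\ell e^{-D_i}<\frac14e^{-D_i/2}$. So $(*)$ implies that fewer than half of the vertices of the block are $i$-thin. In particular, the average number of $i$-admissible colors at a vertex of the block is at least $D_i/8$.

\medskip
\emph{Averaging.} Choose a color $c\in[2\ell]$, a vertex $x_u\in C_u$ for every $u$, and a vertex $y_h\in C'_h$ for every $h$, all uniformly and independently. Put
$$
\cI^h=\cI^{y_h,c},\qquad\cJ^u=\cJ^{x_u,c}.
$$
For fixed $u$ and $h$, the vertex $(x_u,y_h)$ is uniform in its block and independent of $c$. Hence for all $u$, $h$ and $i$,
$$
\mP\left(u\in\cI^h[i],\ h\in\cJ^u[i]\right)\ge\frac{D_i}{16\ell}.
$$
Lemma~\ref{Branch} holds for every outcome of our choices. Take its expectation and use the first assertion of Lemma~\ref{Measure}. Since $m^iD_i=k/200$, we get
$$
2\ln m+2\ge\sum_{i=1}^mm^{i-m}\cdot\frac12\cdot m^m\cdot\frac{D_i}{16\ell}=\frac{km}{6400\ell}\ge3\ln m.
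$$
This is false for large $m$. So no proper coloring from our lists exists, and $\chi_L(G\cart H)\ge\ell+1$.
\end{proof}

\section{Upper bound}

\subsection{Proof of Theorem \ref{Up}}

\begin{proof}
We give each color a random container. A vertex tries to use a color whose container covers its cell on as deep a level as possible. Very few vertices have to stop before level $i$, and condition (c) lets us resolve the resulting conflicts greedily.

\medskip
\emph{Random containers.} Fix lists $L(x)$ of size $k$. Since $\chi_f(B)\le m+1$, there is a random independent set of $B$ that contains each vertex with probability at least $1/(m+1)$. For each color $c$, form a container $\cI^c$ from $m$ independent copies of this set, independently for different colors. For $x\in C_u$ put
$$
L_0(x)=L(x),\qquad L_i(x)=\{c\in L(x):\ u\in\cI^c[i]\}\quad(i\in[m]).
$$
Then $L_0(x)\supset L_1(x)\supset\dots\supset L_m(x)$. For $i\in[m]$, the variable $|L_i(x)|$ is binomial with mean at least
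$$
\frac k{(m+1)^i}\ge\frac k{em^i}\ge64D_i.
$$
Let $P_i$ be the set of vertices $x$ with $|L_i(x)|\le3m$. As $3m\le32D_i$, Chernoff's bound gives $\mP(x\in P_i)\le e^{-8D_i}$. By Markov's inequality and \eqref{small},
$$
\mP\left(|P_i|>e^{-7D_i}n\right)\le|V(B)|^me^{-D_i}<\frac1m.
$$
So we can fix the containers in such a way that $|P_i|\le e^{-7D_i}n$ for all $i\in[m]$.

\medskip
\emph{Enlarging the sets $P_i$.} We construct sets $\varnothing=U_0\subset U_1\subset\dots\subset U_m$ with the following properties for each $i\in[m]$.
\begin{enumerate}
\item[(i)] $P_i\subset U_i$ and $|U_i|\le e^{-6D_i}n$.
\item[(ii)] Every vertex outside $U_i$ has at most three neighbors in $U_i$ in the graph $\Gamma_{\ge i}$.
\end{enumerate}
Suppose that $U_{i-1}$ is already defined. Start with the set $U_{i-1}\cup P_i$, and denote its size by $z$. For $i\ge2$ we have $D_{i-1}=mD_i$, so in all cases
$$
z\le2e^{-7D_i}n\le\tfrac12e^{-6D_i}n.
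$$
As long as some vertex outside the current set has at least four $\Gamma_{\ge i}$-neighbors inside it, add this vertex. Let $U_i$ be the final set. It satisfies (ii).

If $z=0$, nothing is added. If $z\ge1$ and the process made $z$ steps, we would obtain $2z\le e^{-6D_i}n$ vertices spanning at least $4z$ edges of $\Gamma_{\ge i}$, contrary to (c). Hence $|U_i|\le2z$, and (i) holds.

\medskip
\emph{Coloring.} Put $U_{m+1}=V(\Gamma)$. For $0\le j\le m$, say that the vertices of $U_{j+1}\setminus U_j$ have \emph{depth} $j$. A vertex $x$ of depth $j$ will be colored from $L_j(x)$. This list has more than $3m$ colors: for $j\ge1$ because $x\notin P_j$, and for $j=0$ because $k>3m$.

Call an edge of $\Gamma_i$ \emph{dangerous} if it has an endpoint in $U_i$. An edge of $\Gamma_i$ that is not dangerous cannot become monochromatic. Indeed, its endpoints $x\in C_u$ and $x'\in C_v$ both have depth at least $i$. A common color $c$ would lie in $L_i(x)\cap L_i(x')$, so $u_i$ and $v_i$ would both belong to the $i$-th independent set of $\cI^c$. But $u_iv_i\in E(B)$ by (a).

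It remains to handle the dangerous edges. Order the vertices by increasing depth. For $j<m$, conditions (i) and (c) show that every nonempty subset of $U_{j+1}$ induces a subgraph of $\Gamma_{\ge j+1}$ with a vertex of degree at most three. So we can order the vertices of depth $j$ in such a way that each has at most three earlier $\Gamma_{\ge j+1}$-neighbors of depth $j$. The vertices of depth $m$ are ordered arbitrarily.

Let $x$ have depth $j$, and let $x'$ be an earlier vertex joined to $x$ by a dangerous edge of $\Gamma_i$. There are two cases.
\begin{itemize}
\item The vertex $x'$ also has depth $j$. Then $i\ge j+1$, since the edge is dangerous. There are at most three such vertices $x'$, and none if $j=m$.
\item The vertex $x'$ has smaller depth. Then $x'\in U_j$, and also $x'\in U_i$ since the edge is dangerous. Put $r=\min\{i,j\}$. We have $x'\in U_r$ and $x\notin U_r$, and the edge lies in $\Gamma_{\ge r}$. By (ii), each $r\in[j]$ accounts for at most three such vertices $x'$.
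\end{itemize}
Thus $x$ is joined by dangerous edges to at most $3m$ earlier vertices. Since $|L_j(x)|>3m$, we can color the vertices greedily in this order so that no dangerous edge is monochromatic. The resulting coloring is proper and uses the given lists.
\end{proof}

\end{document}
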